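\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmq}{Remark}
\newtheorem{exam}{Example}[section]
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\jl}{\langle\lambda\rangle}
\numberwithin{equation}{section}

\title{Necessary and sufficient conditions for the local controllability of the Fokker--Planck equation with few localized controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fokker--Planck equation on a smooth bounded domain of $\R^d$, controlled by a localized drift that acts in prescribed directions. Duprez and Lissy proved local controllability to smooth trajectories under a rank condition, and asked for a necessary and sufficient condition. We first weaken their rank and regularity assumptions, and then answer their question in two classes. If the reference drift is analytic, one control in any direction always suffices. If it is smooth and stationary, the density is nonnegative and the rank is at least $d-1$ (no restriction in the plane), then small-time local controllability is equivalent to a quantitative Fattorini--Hautus test. Finally, we show in the disc that, when the rank condition fails, a generic smooth drift passes the classical Fattorini--Hautus test and yet is not controllable in any time.
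\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}

Let $\Omega\subset\R^d$ be a bounded connected open set of class $C^\infty$, let $\omega\subset\Omega$ be open and nonempty, and let $T>0$. We write $Q_T=(0,T)\times\Omega$ and $\Sigma_T=(0,T)\times\partial\Omega$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. Given $\bar u\in L^\infty(Q_T)^d$ and a matrix $B\in\mc M_{d,m}(\R)$ with columns $B_1,\dots,B_m$, we study
\begin{equation}\label{FP}
\left\{\begin{array}{ll}
\partial_ty=\Delta y+\Div((\bar u+Bv)y)&\text{in }Q_T,\\
y=0&\text{on }\Sigma_T,\\
y(0,\cdot)=y^0&\text{in }\Omega.
\end{array}\right.
\end{equation}
The control is $v\in L^\infty(Q_T)^m$. For $y^0\in L^2(\Omega)$ the problem is well posed in $W(0,T)=L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})$. The reference trajectory $\bar y$ is the solution with $v=0$ and initial datum $\bar y^0\in L^2(\Omega)\setminus\{0\}$.

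We call System \eqref{FP} \emph{locally controllable to $\bar y$ in time $T$} if for every $\varepsilon>0$ there is $\eta>0$ with the following property: whenever $\|y^0-\bar y^0\|\le\eta$, some control $v$ with compact support in $(0,T)\times\omega$ gives
\[
y(T)=\bar y(T),\qquad \|v\|_{L^\infty}+\|y-\bar y\|_{W(0,T)}\le\varepsilon .
\]

For a smooth trajectory $(\bar y,\bar u)$, Duprez and Lissy \cite{DL} obtained local controllability when the family
\[
M(\bar u)=\{B_1,\dots,B_m\}\cup\{(B_1\cdot\nabla)^{\alpha_1}\cdots(B_m\cdot\nabla)^{\alpha_m}\bar u:\ \alpha\in\mathbb N^m\setminus\{0\}\}
\]
has rank $d$ at some point of $(0,T)\times\omega$. They also constructed a drift for which the Fattorini--Hautus test, and hence controllability, fails. They left open the search for a necessary and sufficient condition. When $\rank B<d$, their condition excludes drifts as simple as $\bar u=0$ or $\bar u(x)=x$.

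For constant coefficients, observability through first derivatives is studied in \cite{Gue,DL16}, by a method that needs the observation to commute with the equation. One-dimensional Fokker--Planck equations with controls that are not localized are treated in \cite{EKB,ACU}. Quantitative Fattorini--Hautus tests are known to be necessary for null controllability, but they are not sufficient for general parabolic problems \cite{DM,ABGM}. The classical test is sufficient for systems that are null controllable up to finite-dimensional spaces \cite{Ol}; we shall see that it is not sufficient here.

The results are stated in Section \ref{s:main}. Section \ref{s:lin} contains three observability inequalities for the adjoint equation. Section \ref{s:nl} transfers them to the bilinear problem, and Section \ref{s:ce} constructs the non-controllable drifts.

\subsection{Main results}\label{s:main}
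\subsubsection{A weaker rank condition}

Suppose that $\bar u$ is smooth near $(t,x)$. We regard the elements of $M(\bar u)$ as vector fields in $x$ depending on the parameter $t$. Let $\mathrm{Lie}(\bar u)$ consist of these fields and their iterated Lie brackets, and let $\rk(t,x)$ be the rank of $\mathrm{Lie}(\bar u)$ at $(t,x)$. Thus $\rk\ge\rank M(\bar u)\ge\rank B$.

\begin{theo}\label{T1}
Let $\bar u\in L^\infty(Q_T)^d$ and $\bar y^0\ne0$. Assume either that $\rank B=d$, or that $\bar u$ is smooth near a point of $(0,T)\times\omega$ at which $\rk=d$. Then System \eqref{FP} is locally controllable to $\bar y$ in time $T$.
\end{theo}

This contains both main theorems of \cite{DL}. No-flux boundary conditions are covered in Remark \ref{r:neu}.

\begin{exam}
Let $d\ge4$, $B=e_1$ and $Y=\sum_{j=3}^dx_2^{j-3}e_j$. Suppose that $\bar u=x_1e_2+\frac12x_1^2Y$ in $\omega$. Then $M(\bar u)$ has rank $3$. The brackets produce all the fields $\partial_2^jY$, so $\rk=d$.
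\end{exam}

\subsubsection{Analytic drifts}

For analytic drifts no rank condition is needed. The boundary is still only $C^\infty$.

\begin{theo}\label{T2}
Let $\bar y^0\neq0$. Assume that $\bar u\in L^\infty(Q_T)^d$ coincides, near $\{t_0\}\times\overline\Omega$ for some $t_0\in(0,T)$, with a function that is real-analytic in a neighbourhood of this set in $\R^{1+d}$. Then System \eqref{FP} is locally controllable to $\bar y$ in time $T$ if and only if $B\ne0$.
\end{theo}

\subsubsection{Stationary drifts}

Let $\bar u\in C^\infty(\overline\Omega)^d$ be independent of time. Set $A=-\Delta+\bar u\cdot\nabla$ on the complex space $L^2(\Omega)$, with $D(A)=H^2\cap H^1_0$. Let $T_H$ be the infimum of the numbers $h>0$ for which there are $C>0$ and an open set $\omega_0\Subset\omega$ such that
\begin{equation}\label{H}
\|\varphi\|\le Ce^{h|\lambda|}\big(\|(A-\lambda)\varphi\|+\|B^*\nabla\varphi\|_{L^2(\omega_0)}\big)\qquad\forall\lambda\in\CC,\ \forall\varphi\in D(A).
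\end{equation}
Let $T_0$ be the infimum of the times in which \eqref{FP} is locally controllable to $\bar y$. In both cases $\inf\emptyset=\infty$.

\begin{theo}\label{T3}
One always has $T_H\le T_0$. If $\bar y^0\ge0$, $B\neq 0$ and $\rk\ge d-1$ at some point of $\omega$, then
\[
T_H\le T_0\le9\,T_H .
\]
In this case System \eqref{FP} is locally controllable to $\bar y$ in every time if and only if $T_H=0$, and in some time if and only if $T_H<\infty$.
\end{theo}

The assumption on $\rk$ holds whenever $\rank B\ge d-1$, and so for every $B\ne0$ when $d=2$. One might hope to replace \eqref{H} by the classical test
\begin{equation}\label{FH}
\lambda\in\CC,\quad\varphi\in D(A),\quad A\varphi=\lambda\varphi,\quad B^*\nabla\varphi=0\text{ in }\omega\quad\Longrightarrow\quad\varphi=0 .
\end{equation}
The next theorem shows that this is impossible. It also shows that, in its setting, the rank condition is the weakest sufficient condition involving only the restriction of $\bar u$ to $\omega$.

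\begin{theo}\label{T4}
Let $\Omega$ be the unit disc of $\R^2$, $\omega=\{|x|<r_0\}$ with $0<r_0<1$, and $B=e_1$. Fix $u^\sharp\in C_c^\infty(\Omega)^2$, and give the $C^\infty$ topology to
\[
\mc X=\{u\in C^\infty(\R^2)^2:\ \Supp u\subset\overline\Omega,\ u=u^\sharp\text{ in }\omega\}.
\]
\begin{enumerate}
\item[(i)] If $\partial_1u_2^\sharp\not\equiv0$ in $\omega$, then $T_0=0$ for every $\bar u\in\mc X$ and every $\bar y^0\ne0$.
\item[(ii)] If $\partial_1u_2^\sharp\equiv0$ in $\omega$, then for every $\bar u$ in a residual subset of $\mc X$, the test \eqref{FH} holds and $T_0=\infty$ for every $\bar y^0\ne0$.
\end{enumerate}
\end{theo}

\begin{rmq}\leavevmode
\begin{itemize}
\item Take $u^\sharp=0$. The drift $0$ is controllable by Theorem \ref{T2}, but it is a $C^\infty$ limit of drifts that are not controllable in any time.
\item Our criteria do not cover every case. For non-analytic drifts, we have no explicit characterization if the drift depends on time and $\rk<d$, or if it is stationary and $\rk\le d-2$. There we only prove, for $\bar y^0\ge0$, the equivalence with a linear observability inequality (Proposition \ref{P:nl}). The factor $9$ is not claimed to be optimal.
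\end{itemize}
\end{rmq}

\section{Observability of the linearized system}\label{s:lin}

After a reflection and a translation in time, the adjoint equation becomes
\begin{equation}\label{adj}
\partial_t\psi=\Delta\psi-b\cdot\nabla\psi\ \text{ in }\Omega,\qquad\psi=0\ \text{ on }\partial\Omega,\qquad\psi(0)\in L^2(\Omega),
\end{equation}
where $b$ is the transformed drift $\bar u$. Unless stated otherwise, we work on a time interval $(0,2T_1)$ with $T_1\le1$. Constants never depend on $\psi$.

\subsection{Preliminary estimates}

Let $D\Subset\Omega$ be open and nonempty. We use the following classical facts.
\begin{itemize}
\item[(F1)] For $s<t$, $\|\psi(t)\|\le C\|\psi(s)\|$. If $b$ is smooth up to the boundary, then $\|\psi(t)\|_{H^j}\le C(t-s)^{-j/2}\|\psi(s)\|$ for $j=1,2$.
\item[(F2)] (Interior regularity \cite{LSU}.) For $0<\tau\le s$, $\|\nabla\psi\|_{L^\infty((s,2T_1)\times D)}\le C\tau^{-n}\|\psi(s-\tau)\|$, for some $n$. If $b$ is smooth near $[0,2T_1]\times\overline D$, the same holds for every norm $\|\psi\|_{C^j([s,2T_1]\times\overline D)}$, with $n=n(j)$.
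\item[(F3)] (Observability \cite{FI}.) $\|\psi(t)\|\le Ce^{C/\tau}\|\psi\|_{L^2((t-\tau,t)\times D)}$. For a uniformly parabolic Dirichlet problem on an interval, with smooth time-independent coefficients, the same holds with the $L^2(t-\tau,t)$ norm of the space derivative at one endpoint on the right.
\item[(F4)] (Unique continuation \cite{SS}.) A solution of the differential equation in \eqref{adj}, with no boundary condition, that vanishes in $(t_1,t_2)\times D$ vanishes in $(t_1,t_2)\times\Omega$.
\item[(F5)] (Interpolation.) Let $J=[s,2T_1]$ with $0\le s\le T_1$, and let $D$ be a ball. For every $j$ there is $j'$ such that $\|f\|_{C^j}\le C\|f\|_{L^1}^{1/2}\|f\|_{C^{j'}}^{1/2}$, on $J$ and on $J\times D$, uniformly in $s$. For functions on $J\times\R^d$ supported in $J\times\overline\Omega$, one may replace $L^1$ by $L^1(J;H^{-k}(\R^d))$, for any fixed $k$.
\end{itemize}

The first lemma is a variant of the telescoping argument of \cite{Mil}.

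\begin{lem}\label{L:abs}
Suppose that a solution $\psi$ and a number $O\ge0$ satisfy
\[
\|\psi\|_{L^2((t-\tau,t)\times D)}\le C_0e^{C_0/\tau}\big(O+O^{1/2}\|\psi(t-3\tau)\|^{1/2}\big)\quad\text{whenever }0<4\tau\le t\le T_1.
\]
Then $\|\psi(t)\|\le Ce^{1/t^3}O$ on $(0,T_1]$, with $C$ independent of $\psi$ and $O$.
\end{lem}

\begin{proof}
Let $t\in(0,T_1]$ maximize $e^{-1/t^3}\|\psi(t)\|$, and take $\tau=t^2/6$. By maximality, $\|\psi(t-3\tau)\|\le e^{C/t^2}\|\psi(t)\|$. Then (F3) and Young's inequality give $\|\psi(t)\|\le e^{C/t^2}O$. The maximum is therefore at most $e^{C/t^2-1/t^3}O\le C'O$.
\end{proof}

The second lemma is the algebraic solvability argument of \cite{DL}, with brackets added.

\begin{lem}\label{L:alg}
Let $X\in\mathrm{Lie}(b)$. On any open set where $b$ is smooth, there is a differential operator $\mc M_X$ with smooth coefficients such that $X\cdot\nabla\psi=\mc M_X(B^*\nabla\psi)$ for all solutions of \eqref{adj}.
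\end{lem}

\begin{proof}
This is clear for $X=B_j$. Differentiating the equation gives
\[
((B_j\cdot\nabla)b)\cdot\nabla\psi=-(\partial_t-\Delta+b\cdot\nabla)(B_j\cdot\nabla\psi).
\]
For a bracket, take $\mc M_{[X,Y]}=(X\cdot\nabla)\mc M_Y-(Y\cdot\nabla)\mc M_X$. Since $[B_j,X]=(B_j\cdot\nabla)X$, every field of $\mathrm{Lie}(b)$ is reached.
\end{proof}

\subsection{The case of full rank}

In this subsection and the next, $D\Subset\Omega$ is a ball and the aim is to prove
\begin{equation}\label{obs}
\|\psi(2T_1)\|\le C\,O,\qquad O:=\iint_{(0,2T_1)\times D}|B^*\nabla\psi| .
\end{equation}

\begin{prop}\label{P1}
Inequality \eqref{obs} holds if $\rank B=d$. It also holds if $b$ is smooth near $[0,2T_1]\times\overline D$ and some $d$ fields of $\mathrm{Lie}(b)$ are independent at each point of this set.
\end{prop}

\begin{proof}
For $0<\tau\le s\le T_1$ we have
\begin{equation}\label{grad}
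\|\nabla\psi\|_{L^2((s,2T_1)\times D)}\le C\tau^{-n}O^{1/2}\|\psi(s-\tau)\|^{1/2}.
\end{equation}
In the first case this follows from H\"older's inequality and (F2). In the second it follows from Lemma \ref{L:alg}, (F5) and (F2).

Fix $\chi\in C_c^\infty(D)$ with integral $1$ and put $c(t)=\int\chi\psi(t)$. The equation and Poincar\'e's inequality give
\[
|c'(t)|+\|\psi(t)-c(t)\|_{L^2(D)}\le C\|\nabla\psi(t)\|_{L^2(D)}.
\]
By \eqref{grad} with $s=t-2\tau$, Lemma \ref{L:abs} applies with $O+|c(T_1)|$ in place of $O$. Hence
\begin{equation}\label{modc}
\|\psi(t)\|\le Ce^{1/t^3}(O+|c(T_1)|),\qquad0<t\le T_1 .
\end{equation}

It remains to show that $|c(T_1)|\le CO$. If not, there are solutions $\psi_j$ with $c_j(T_1)=1$ and $O_j\to0$. By \eqref{modc}, a subsequence of $\psi_j(T_1/4)$ converges weakly. Let $\psi$ be the solution issued from the limit at time $T_1/4$. It satisfies $c(T_1)=1$, and by \eqref{grad} its gradient vanishes in $(T_1/2,2T_1)\times D$. So $\psi=1$ there. Applying (F4) to $\psi-1$ contradicts the Dirichlet condition.
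\end{proof}

\subsection{The analytic case}

\begin{prop}\label{P2}
Let $B\ne0$ and let $b$ be real-analytic near $\{0\}\times\overline\Omega$. Then \eqref{obs} holds for every sufficiently small $T_1$.
\end{prop}

The solution need not be analytic up to $\partial\Omega$. We therefore deform a thin boundary layer and the time variable into the complex domain simultaneously. This combines complex scaling with the parameter trick used in \cite{Ang}. Interior estimates like that of Step 4 can be found in \cite{EMZ}.

\begin{proof}
Let $\mathbf e$ be a unit vector in the range of $B$, so that $|\partial_{\mathbf e}\psi|\le C|B^*\nabla\psi|$. Let $\varrho$ be the distance to $\partial\Omega$, and $\nu=\nabla\varrho$ near $\partial\Omega$. We may assume $\psi\not\equiv0$. Let $t_*\in(0,T_1]$ maximize $e^{-1/t^{10}}\|\psi(t)\|$, and normalize $\|\psi(t_*)\|=1$. Set
\[
\Lambda=t_*^{-11},\qquad\delta=\Lambda^{-4/5},\qquad t_1=t_*-\delta^2,\qquad E=\Lambda^{9/10}\log\Lambda .
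\]
We will show that $O\ge e^{-CE}$, with $C$ independent of $t_*$. This suffices. Indeed $\Lambda^{9/10}=t_*^{-9.9}$, so $CE-t_*^{-10}$ is bounded above. The maximum $e^{-1/t_*^{10}}$ is then at most $CO$, and \eqref{obs} follows from (F1). Note that $\delta$ is as small as we wish if $T_1$ is small.

\medskip\noindent\textbf{Step 1: a lower bound outside the layer.}
By maximality, $\|\psi(t_*-1/\Lambda)\|\le C$. By (F1), $\|\psi(t_1)\|\le C$ and $\|\psi(t_*)\|_{H^j}\le C\Lambda^{j/2}$ for $j=1,2$. At time $t_*$, the trace inequality on the level sets of $\varrho$ and the Dirichlet condition give
\[
\int_{\varrho<2\delta}|\nabla\psi|^2\le C\delta\|\psi\|_{H^1}\|\psi\|_{H^2}\le C\delta\Lambda^{3/2},\qquad
\int_{\varrho<2\delta}\psi^2\le C\delta^2\int_{\varrho<2\delta}|\nabla\psi|^2 .
\]
In the identity $1=-2\int_\Omega(x\cdot\mathbf e)\,\psi\,\partial_{\mathbf e}\psi$, the layer thus contributes at most $C\delta^2\Lambda^{3/2}=C\Lambda^{-1/10}$. Consequently
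\begin{equation}\label{low}
\|\partial_{\mathbf e}\psi(t_*)\|_{L^2(\varrho>2\delta)}\ge c>0 .
\end{equation}

\noindent\textbf{Step 2: complex deformation.}
Let $\chi=\chi(\varrho)\in[0,1]$ be a fixed cut-off, equal to $1$ near $\partial\Omega$ and supported in a collar where $\varrho$ is smooth. Put
\[
X=(1-e^{-\varrho/\delta})\chi\nu,\qquad\Phi_\zeta(x)=x+\zeta X(x),\qquad G_\zeta=(D\Phi_\zeta)^{-T},\qquad\mc D=G_\zeta\nabla .
\]
Let $r>0$ be small and independent of $\delta$. For $0\le\zeta\le r$, the map $\Phi_\zeta$ is increasing along each normal, so it is a diffeomorphism of $\overline\Omega$ fixing the boundary. The function $W(\zeta,x)=\psi(t_1+\delta\zeta,\Phi_\zeta(x))$ vanishes on $\partial\Omega$ and solves
\[
\partial_\zeta W=\mc A(\zeta)W:=\delta\,\mc D\cdot\mc DW+\big(X-\delta\, b(t_1+\delta\zeta,\Phi_\zeta)\big)\cdot\mc DW .
\]
All dot products are bilinear. We now extend $W$ to the sector
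\[
S=\{0<|\zeta|<r,\ |\arg\zeta|<4\pi/9\}.
\]

For $\zeta\in S$ we have
\[
D\Phi_\zeta=P+\zeta(1-e^{-\varrho/\delta})D(\chi\nu),\qquad P=I+a\,\nu\otimes\nu,\qquad a=\zeta\delta^{-1}e^{-\varrho/\delta}\chi .
\]
Here $|1+a|\ge\max(1,|a|)$ and $|\nabla a|\le C(1+|a|)/\delta$. So $P^{-1}=I-\frac a{1+a}\nu\otimes\nu$ satisfies $|P^{-1}|\le1$ and $|\nabla P^{-1}|\le C/\delta$. It follows that
\[
G_\zeta=(I+O(r))P^{-1},\qquad|\nabla G_\zeta|\le C/\delta .
\]
Let $\alpha=\arg\zeta$. Since $\arg(1+a)$ lies between $0$ and $\alpha$, the argument of $e^{i\alpha}(1+a)^{-2}$ has modulus at most $|\alpha|$. Splitting $\xi\in\CC^d$ into normal and tangential parts, we find $|P^{-1}\bar\xi|=|P^{-1}\xi|$ and $\re(e^{i\alpha}P^{-1}\xi\cdot P^{-1}\bar\xi)\ge\cos\alpha\,|P^{-1}\xi|^2$. For small $r$ this gives
\begin{equation}\label{coer}
\re\big(e^{i\alpha}G_\zeta\xi\cdot G_\zeta\bar\xi\big)\ge c|G_\zeta\xi|^2 .
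\end{equation}

By \eqref{coer} and Lions' theorem, the problem $\partial_sw=\zeta\mc A(s\zeta)w$, $w(0)=\psi(t_1)$, is well posed in $W(0,1)$. The associated isomorphism from $W(0,1)$ onto $L^2(0,1;H^{-1})\times L^2$ is holomorphic in $\zeta\in S$, and so is its inverse. Thus $\zeta\mapsto w(1)\in L^2(\Omega)$ is holomorphic. By uniqueness it equals $W(\zeta)$ for real $\zeta$, and we keep this name. An integration by parts gives
\[
\tfrac12\tfrac d{ds}\|w\|^2\le|\zeta|\big(-c\delta\|\mc Dw\|^2+C\|\mc Dw\|\|w\|\big)\le C|\zeta|\delta^{-1}\|w\|^2 .
\]
Hence $\|W(\zeta)\|\le Ce^{C|\zeta|/\delta}$ in $S$.

\medskip\noindent\textbf{Step 3: leaving the boundary.}
Let $\kappa\in[0,1]$ be smooth, with $\kappa=0$ for $\varrho\le\delta/2$, $\kappa=1$ for $\varrho\ge\delta$, and $|\nabla\kappa|\le C/\delta$. Set
\[
\phi=\kappa\,(\partial_{\mathbf e}\psi)(t_*,\Phi_\delta(\cdot)),\qquad f(\zeta)=-\int_\Omega W(\zeta)\Div(\phi\,G_\zeta^T\mathbf e).
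\]
The maps $\Phi_\delta$ are bi-Lipschitz uniformly in $\delta$, so $\|\phi\|_{H^1}\le C\delta^{-2}$. The function $f$ is holomorphic in $S$, and $|f(\zeta)|\le C_1\delta^{-3}e^{C_1\re\zeta/\delta}$ for some $C_1\ge1$. For real $\zeta$,
\begin{equation}\label{freal}
f(\zeta)=\int_\Omega\phi(x)\,(\partial_{\mathbf e}\psi)(t_1+\delta\zeta,\Phi_\zeta(x))\,dx .
\end{equation}
Since $\Phi_\delta(\{\varrho>\delta\})\supset\{\varrho>2\delta\}$, \eqref{low} gives $f(\delta)\ge c$.

Let $I=[r/4,r/2]$. The harmonic measure of $I$ in $S\setminus I$ is at least $c\re\zeta^{9/8}$ for $|\zeta|\le r/8$. This holds on the arc $|\zeta|=r/8$ by Hopf's lemma, and inside by the maximum principle. The function $C_1^{-1}\delta^3e^{-C_1\zeta/\delta}f(\zeta)$ is bounded by $1$ in $S$ and is at least $c\delta^3$ at $\zeta=\delta$. The two-constants theorem therefore yields
\[
\max_I|f|\ge\exp\big(-C\delta^{-9/8}\log(1/\delta)\big)\ge e^{-CE}.
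\]
For $\zeta\in I$, $\Phi_\zeta$ maps $\Supp\phi$ into a compact set $K\subset\Omega$ independent of $\delta$. By \eqref{freal}, there is $t_2\in t_1+\delta I$ with $\|\partial_{\mathbf e}\psi(t_2)\|_{L^\infty(K)}\ge e^{-CE}$. By (F2), $|\partial_t\partial_{\mathbf e}\psi|\le C\delta^{-n}$ on $K$ for $t\ge t_2$. After enlarging $C$, we obtain
\begin{equation}\label{lowK}
\|\partial_{\mathbf e}\psi(t)\|_{L^\infty(K)}\ge e^{-CE}\qquad\text{for }t\in[t_2,t_2+e^{-CE}]\subset(0,2T_1).
\end{equation}

\noindent\textbf{Step 4: reaching $D$.}
Fix such a $t$ and let $\tau=t-t_1\ge r\delta/4$. Let $\Omega'\Subset\Omega$ be a connected open set containing $K\cup\overline D$, and let $\chi_0\in C_c^\infty(\Omega)$ equal $1$ near $\overline{\Omega'}$. For small $z\in\R^d$, the function $w(s,x)=\psi(t_1+s\tau,x+s\chi_0(x)z)$ solves
\[
\partial_sw=\tau\,\mc D\cdot\mc Dw+\big(\chi_0z-\tau\, b(t_1+s\tau,x+s\chi_0z)\big)\cdot\mc Dw,\qquad\mc D=(I+s\,z\otimes\nabla\chi_0)^{-T}\nabla .
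\]
This problem is uniformly parabolic, up to the factor $\tau$, for $z$ in a fixed small ball of $\CC^d$. As in Step 2, $w(1)$ is holomorphic in $z$ there, and $\|w(1)\|\le Ce^{C/\tau}$. Cauchy's estimates at $z=0$ and the Sobolev embedding give $|\partial^\gamma\partial_{\mathbf e}\psi(t)|\le e^{C/\delta}C^{|\gamma|}\gamma!$ in $\Omega'$, for all $\gamma\in\mathbb N^d$.

We apply the propagation of smallness for real-analytic functions (see \cite{AE}) along a chain of balls. It provides a fixed $\vartheta\in(0,1)$ such that
\[
\|\partial_{\mathbf e}\psi(t)\|_{L^\infty(K)}\le C(e^{C/\delta})^{1-\vartheta}\|\partial_{\mathbf e}\psi(t)\|_{L^1(D)}^\vartheta .
\]
Since $1/\delta\le E$, \eqref{lowK} gives $\|\partial_{\mathbf e}\psi(t)\|_{L^1(D)}\ge e^{-CE}$. Integration in $t$ yields $O\ge e^{-CE}$.
\end{proof}

\subsection{The stationary case}

Here $b=\bar u\in C^\infty(\overline\Omega)^d$, so that $\psi(t)=e^{-tA}\psi(0)$ for all $t\ge0$.

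\begin{prop}\label{P3}
Assume that $B\neq0$, that $\rk(x_0)\ge d-1$ for some $x_0\in\omega$, and that $T>9T_H$. Then there is $\omega_1\Subset\omega$ such that
\[
\|\psi(T)\|\le C\iint_{(0,T)\times\omega_1}|B^*\nabla\psi| .
\]
\end{prop}

We first show that three additional scalar observations make the system observable. We then remove them by means of a B\'ezout identity. Such identities have been used in a similar way for delay equations; see \cite{FC} and the references there. We write $\jl=(1+|\lambda|^2)^{1/2}$ and $\lambda_\pm=\max(\pm\re\lambda,0)$. The exponent $N$ may change from line to line.

The following corona lemma is proved by H\"ormander's method \cite{H67}.

\begin{lem}\label{L:cor}
Let $\mc H$ be a separable Hilbert space, let $h,\sigma>0$, and let $F:\CC\to\mc L(\CC^3,\mc H)$ be entire, with
\[
c\jl^{-N}e^{-h\lambda_+}|\xi|\le\|F(\lambda)\xi\|_{\mc H}\le C\jl^Ne^{\sigma\lambda_+}|\xi| .
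\]
Then there is an entire $G:\CC\to\mc L(\mc H,\CC^3)$ with $GF=I$ and $\|G(\lambda)\|\le C\jl^{N}e^{(9h+8\sigma)\lambda_+}$.
\end{lem}

\begin{proof}
In this proof, $\lesssim$ allows a factor $C\jl^N$. Let $f=Fe_1\wedge Fe_2\wedge Fe_3$, with coordinates $(f_j)$ in an orthonormal basis of $\bigwedge^3\mc H$. Since $|f|^2=\det(F^*F)$, we have $|f|^{-1}\lesssim e^{3h\lambda_+}$. Also $|f|+|f'|\lesssim e^{3\sigma\lambda_+}$. Put $g_j^0=\bar f_j/|f|^2$. Then $\sum f_jg_j^0=1$ and
\[
\Big(\sum_{i,j}|g_i^0\,\bar\partial g_j^0|^2\Big)^{1/2}\le\frac{2|f'|}{|f|^3}\lesssim e^{(9h+3\sigma)\lambda_+}.
\]
By \cite[Theorem 4.4.2]{Hb}, if $p$ is subharmonic and $\int|k|^2e^{-p}<\infty$, the equation $\bar\partial w=k$ has a solution with $\int|w|^2e^{-p}\jl^{-4}\le\int|k|^2e^{-p}$. We solve $\bar\partial w_{ij}=g_i^0\bar\partial g_j^0$ in this way, with $p=2(9h+3\sigma)\lambda_++N\log\jl$ and $N$ large. Define
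\[
g_j=g_j^0-\sum_if_i(w_{ij}-w_{ji}).
\]
By antisymmetry, $\sum f_jg_j=1$. Since $\sum f_i\bar\partial g_i^0=0$, we have $\bar\partial g_j=0$. Summing the estimates on the $w_{ij}$ and using the mean value inequality gives $(\sum|g_j|^2)^{1/2}\lesssim e^{(9h+6\sigma)\lambda_+}$. Regard $g$ as a linear form on $\bigwedge^3\mc H$ and set
\[
G\eta=\big(g(\eta\wedge Fe_2\wedge Fe_3),\ g(Fe_1\wedge\eta\wedge Fe_3),\ g(Fe_1\wedge Fe_2\wedge\eta)\big).\qedhere
\]
\end{proof}

Let $H_1,H_2$ be Hilbert spaces. A \emph{filter of length $L$} is an operator on $C^\infty([0,\infty);H_1)$ of the form $(\mc Kf)(t)=K(f(t+\cdot))$, where $K:C^N([0,L];H_1)\to H_2$ is linear and bounded for some $N$. Its \emph{symbol} $\widehat{\mc K}(\lambda)\xi=K(e^{-\lambda\cdot}\xi)$ is entire and satisfies
\begin{equation}\label{PW}
\|\widehat{\mc K}(\lambda)\|\le C\jl^Ne^{L\lambda_-}.
\end{equation}
The symbol determines the filter, because polynomials are dense in $C^N$. Under composition, lengths add and symbols multiply.

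Conversely, if $H_2=\CC^3$, every entire function satisfying \eqref{PW} is the symbol of a filter of length $L$. Indeed, it is the sum of a polynomial and of $\lambda^{N+1}$ times an entire function that is square integrable on $i\R$. By the Paley--Wiener theorem, the latter is the Laplace transform of an $L^2$ kernel on $[0,L]$. Finally, $\lambda$ is the symbol of $-\partial_t$.

\begin{proof}[Proof of Proposition \ref{P3}]
If $\rk=d$ somewhere in $\omega$, Proposition \ref{P1} applies. Otherwise $\rk=d-1$ near $x_0$. By Frobenius' theorem, a neighbourhood $D\Subset\omega$ of $x_0$ has coordinates $(x',z)\in(-l,l)^{d-1}\times(-l,l)$, smooth near $\overline D$, in which each $\partial_{x'_j}$ is a smooth combination of fields of $\mathrm{Lie}(\bar u)$.

Choose $T_H<h_0<h$ and $\sigma=2T_1\in(0,1)$ such that $T_2:=9h+10\sigma<T$. Let $\omega_0$ be given by \eqref{H} for $h_0$, and let $\theta\in C_c^\infty(\omega)$ equal $1$ near $\overline{\omega_0}\cup\overline D$. Define
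\[
U=H^{-d}(\R^d)^m,\qquad\mc C\varphi=\theta B^*\nabla\varphi\in U,\qquad\ell\varphi=\big(\varphi(0,-l),\varphi(0,l),\partial_z\varphi(0,l)\big)\in\CC^3 .
\]
The operator $\mc C$ is bounded on $L^2(\Omega)$, and $\|\mc C\varphi\|_U\le C\|B^*\nabla\varphi\|_{L^1(\Supp\theta)}$. The operator $\ell$ is bounded on $D(A^d)$. By density we may assume that $\psi(0)\in\bigcap_nD(A^n)$.

\medskip\noindent\textbf{Step 1: the test with a weak norm.} We claim that
\begin{equation}\label{H2}
\|\varphi\|\le Ce^{h\lambda_+}\mu,\qquad\mu:=\|(A-\lambda)\varphi\|+\|\mc C\varphi\|_U .
\end{equation}
Fix $R$ large and put $\tilde\varphi=(\lambda+R)^n(A+R)^{-n}\varphi$. Then
\[
\varphi-\tilde\varphi=\sum_{i<n}(\lambda+R)^i(A+R)^{-i-1}(A-\lambda)\varphi .
\]
So $\|\varphi-\tilde\varphi\|_{H^2}\le C\jl^n\mu$, while $\|\tilde\varphi\|_{H^{2n}}\le C\jl^n\|\varphi\|$. Interpolate $\theta B^*\nabla\tilde\varphi$ between $H^{-d}$ and $H^{2n-1}$. With $\kappa=d/(d+2n-1)$, \eqref{H} then gives
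\[
\|\varphi\|\le C\jl^ne^{h_0|\lambda|}\big(\mu+\mu^{1-\kappa}\|\varphi\|^\kappa\big).
\]
Choose $n$ with $h_0/(1-\kappa)<h$. This proves \eqref{H2} on bounded sets and in a thin sector around $\R_+$. Outside this sector and for large $|\lambda|$, the resolvent of $A$ is bounded, so \eqref{H2} holds there too.

\medskip\noindent\textbf{Step 2: three more observations suffice.}
Let $O=\int_0^\sigma(\|\mc C\psi\|_U+|\ell\psi|)$. Take $0<4\tau\le t\le T_1$ and $J=[t-2\tau,2T_1]$. Lemma \ref{L:alg}, (F5) and (F2) give
\[
\|\nabla_{x'}\psi\|_{C^1(J\times\overline D)}+\|\ell\psi\|_{C^1(J)}\le\Theta:=C\tau^{-n}O^{1/2}\|\psi(t-3\tau)\|^{1/2}.
\]
The function $c(s,z)=\psi(s,0,z)$ solves $\partial_sc-a_2(z)\partial_z^2c-a_1(z)\partial_zc=g$, with $a_1,a_2$ smooth, $a_2>0$, and $|g|\le C\Theta$ on $J\times(-l,l)$.

Subtract from $c$ the affine function of $z$ that has the same boundary values. Then subtract the solution of the Dirichlet problem with the resulting source and with zero datum at time $t-2\tau$. Both are $O(\Theta)$ in $L^\infty(L^2)\cap L^2(H^2)$. What remains solves the homogeneous Dirichlet problem, and its derivative at $z=l$ is $O(\Theta)$ in $L^2(J)$. By (F3), $\|c(s)\|_{L^2(-l,l)}\le Ce^{C/\tau}\Theta$ for $s\in[t-\tau,t]$.

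Since $|\psi-c|\le C\Theta$ in $J\times D$, Lemma \ref{L:abs} gives $\|\psi(T_1)\|\le CO$. By the smoothing effect,
\begin{equation}\label{aug}
\|\psi(\sigma)\|_{D(A^{d+1})}\le C\|(\mc C\psi,\ell\psi)\|_{L^2(0,\sigma;U\times\CC^3)} .
\end{equation}

\noindent\textbf{Step 3: removing the three observations.}
Write $o=\mc C\psi$ and $a=\ell\psi$, and let $\mc S$ be the shift $f\mapsto f(\cdot+\sigma)$. By \eqref{aug}, the map $(o,a)\mapsto\psi(\sigma)$ extends to a bounded operator from the Hilbert space $L^2(0,\sigma;U\times\CC^3)$ to $D(A^{d+1})$. The equation is autonomous, so there are filters $\mc Y,\mc Z$ of length $\sigma$, with values in $D(A^{d+1})$, such that
\begin{equation}\label{rec}
\mc S\psi=\mc Yo+\mc Za .
\end{equation}
Consider the filter
\[
\mc F=\big((\partial_t+A)\mc Z,\ \mc C\mc Z,\ \ell\mc Z-\mc S\big),
\]
of length $\sigma$, from $\CC^3$ to $\mc H=D(A^d)\times U\times\CC^3$. By \eqref{rec}, $\mc Fa$ depends only on $o$:
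\begin{equation}\label{Fa}
\mc Fa=\big(-(\partial_t+A)\mc Yo,\ \mc So-\mc C\mc Yo,\ -\ell\mc Yo\big).
\end{equation}

For $\xi\in\CC^3$ and $\varphi=\widehat{\mc Z}(\lambda)\xi$ we have
\[
\widehat{\mc F}(\lambda)\xi=\big((A-\lambda)\varphi,\ \mc C\varphi,\ \ell\varphi-e^{-\sigma\lambda}\xi\big).
\]
Moreover $|\ell\varphi|\le C\|\varphi\|_{D(A^d)}\le C\jl^d(\|\varphi\|+\|(A-\lambda)\varphi\|_{D(A^d)})$. Together with \eqref{H2}, this gives
\[
|e^{-\sigma\lambda}\xi|\le C\jl^de^{h\lambda_+}\|\widehat{\mc F}(\lambda)\xi\|_{\mc H}.
\]
In view of \eqref{PW}, Lemma \ref{L:cor} applies to $F=e^{\sigma\lambda}\widehat{\mc F}$ and provides a left inverse $G$. Put $L=9h+8\sigma$. Then $e^{-L\lambda}G$ is the symbol of a filter $\mc G$ of length $L$, and $\mc G\mc F$ has symbol $e^{-(L+\sigma)\lambda}I$. Therefore
\[
a(t+L+\sigma)=(\mc G\mc Fa)(t).
\]
By \eqref{Fa}, $a$ is bounded on $[L+\sigma,L+2\sigma]$ by a $C^N$ norm of $o$ on $[0,L+2\sigma]=[0,T_2]$. Evaluating \eqref{rec} at $t=L+\sigma$, we obtain
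\begin{equation}\label{CN}
\|\psi(T_2)\|\le C\|\mc C\psi\|_{C^N([0,T_2];U)} .
\end{equation}

\noindent\textbf{Step 4: removing the time derivatives.}
Fix this $N$. For large $R$, apply \eqref{CN} to the solution
\[
\psi_R(t)=(A+R)^{-N-1}\psi(t)=\int_0^\infty k_R(s)\psi(t+s)\,ds,\qquad k_R(s)=s^Ne^{-Rs}/N!\,.
\]
For $j\le N$ we have $\partial_t^j\psi_R(t)=(-1)^j\int_0^\infty k_R^{(j)}(s)\psi(t+s)\,ds$ and $|k_R^{(j)}(s)|\le Ce^{-Rs/2}$. Split the integral at $t+s=T$, and use $\psi(T)=(A+R)^{N+1}e^{-(T-T_2)A}\psi_R(T_2)$. With $C$ independent of $R$, this gives
\[
\|\psi(T)\|\le CR^{N+1}\|\psi_R(T_2)\|\le CR^{N+1}\Big(\int_0^T\|\mc C\psi\|_U+e^{-R(T-T_2)/2}\|\psi(T)\|\Big).
\]
The last term is absorbed for large $R$. The proposition follows, for any $\omega_1\Subset\omega$ containing $\Supp\theta$.
\end{proof}

\section{Controllability of the bilinear system}\label{s:nl}

The substitution $w=vy$ makes the problem linear. It is used in \cite[Section 4]{DL} to obtain a necessary condition. With bounded controls it can be reversed, so no inverse mapping theorem is needed. For a compact set $K\subset(0,T)\times\omega$, consider the inequality
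\begin{equation}\label{obsK}
\|\phi(0)\|\le C\iint_K|B^*\nabla\phi|
\end{equation}
for all solutions $\phi\in W(0,T)$ of $-\partial_t\phi=\Delta\phi-\bar u\cdot\nabla\phi$. Recall that the solutions of \eqref{FP} are continuous in $Q_T$ \cite[Chapter III]{LSU}.

\begin{prop}\label{P:nl}
If System \eqref{FP} is locally controllable to $\bar y$ in time $T$, then \eqref{obsK} holds for some $K$. Conversely, if \eqref{obsK} holds and $\bar y$ has no zero in $K$, then System \eqref{FP} is locally controllable to $\bar y$ in time $T$.
\end{prop}

\begin{proof}
If $z\in W(0,T)$ solves
\begin{equation}\label{lin}
\partial_tz=\Delta z+\Div(\bar uz)+\Div(Bw),\qquad z(0)=z^0,
\end{equation}
then
\begin{equation}\label{dual}
\langle z(T),\phi(T)\rangle=\langle z^0,\phi(0)\rangle-\iint_{Q_T}w\cdot B^*\nabla\phi .
\end{equation}

Assume local controllability. Taking $z=y-\bar y$, $w=vy$ and rescaling, we see that every $z^0\in L^2(\Omega)$ is steered to $0$ by a bounded $w$ with compact support in $(0,T)\times\omega$. Let $(K_n)$ be an exhaustion of $(0,T)\times\omega$ by compact sets. If \eqref{obsK} fails for every $K_n$, there are solutions $\phi_n$ with $\|\phi_n(0)\|=n$ and $\iint_{K_n}|B^*\nabla\phi_n|\le1$. By \eqref{dual}, the sequence $\langle z^0,\phi_n(0)\rangle$ is bounded for each $z^0$. This contradicts the Banach--Steinhaus theorem.

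Conversely, assume \eqref{obsK} and let $z^0=y^0-\bar y^0$. The Hahn--Banach theorem provides $w\in L^\infty$, vanishing outside $K$, such that $\|w\|_{L^\infty}\le C\|z^0\|$ and the right side of \eqref{dual} vanishes for all $\phi$. So the solution of \eqref{lin} satisfies $z(T)=0$. The energy estimate and the local boundedness estimate \cite[Chapter III, \S8]{LSU} give
\[
\|z\|_{W(0,T)}+\|z\|_{L^\infty(K)}\le C\|z^0\| .
\]
If $\|z^0\|$ is small, then $|\bar y+z|\ge\frac12\min_K|\bar y|>0$ on $K$. Put $v=w/(\bar y+z)$ on $K$ and $v=0$ elsewhere. Then $y=\bar y+z$ solves \eqref{FP}, $y(T)=\bar y(T)$, and $\|v\|_{L^\infty}\le C\|z^0\|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
A solution of \eqref{FP} with $v=0$ that vanishes at some time is identically zero. This is backward uniqueness \cite{BT}, applied in $H^{-1}$ with the bound $\|\Div(\bar uy)\|_{H^{-1}}\le C\|y\|$. Applied to $y-\bar y$, it shows that the system is not controllable when $B=0$.

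Next, a solution that vanishes in $(t_1,t_2)\times D$ vanishes in $(t_1,t_2)\times\Omega$, by the Carleman estimate of \cite{IY} for sources in divergence form. Hence the open set $\{\bar y\ne0\}$ is dense in $Q_T$.

The hypotheses of both theorems are open conditions on the point, or time, at which they are made. So they hold at some $(t',x')\in(0,T)\times\omega$ with $\bar y(t',x')\ne0$. Let $b(t)=\bar u(t'-t)$ and $\psi(t)=\phi(t'-t)$. Take $T_1$ small and a small ball $D$ centred at $x'$. Proposition \ref{P1} or Proposition \ref{P2}, together with (F1), gives \eqref{obsK} with $K=[t'-2T_1,t']\times\overline D$. As $\bar y$ has no zero in $K$, Proposition \ref{P:nl} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume local controllability in time $T$. Then \eqref{obsK} holds with $K\subset(0,T)\times\omega_0$ for some $\omega_0\Subset\omega$. Fix $R$ so that the resolvent of $A$ is bounded on $\{\re\lambda\le-R\}$; there \eqref{H} is immediate. For $\re\lambda\ge-R$ and $t\le T$,
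\[
\|e^{-tA}\varphi-e^{-\lambda t}\varphi\|_{H^1}=\Big\|\int_0^te^{-\lambda(t-s)}e^{-sA}(A-\lambda)\varphi\,ds\Big\|_{H^1}\le C\|(A-\lambda)\varphi\| .
\]
Inserting $\phi(t)=e^{-(T-t)A}\varphi$ in \eqref{obsK} gives \eqref{H} with $h=T$. Thus $T_H\le T_0$.

Now make the additional assumptions of the theorem. The strong maximum principle gives $\bar y>0$ for $t>0$. If $T>9T_H$, apply Proposition \ref{P3} on a compact subinterval of $(0,T)$ of length greater than $9T_H$. This gives \eqref{obsK}, and Proposition \ref{P:nl} yields $T_0\le T$.
\end{proof}

\begin{rmq}\label{r:neu}
Conservative boundary conditions are left open in \cite{DL}. Theorem \ref{T1} remains true for the no-flux condition $(\nabla y+\bar uy)\cdot\nu=0$, if $\bar y^0\ge0$ and one considers data with $\int y^0=\int\bar y^0$. Here $H^1$ and its dual replace $H_0^1$ and $H^{-1}$.

Indeed, the adjoint equation then has Neumann conditions, and (F3) follows from the Carleman estimate in \cite[Theorem 1]{FGGP}. So \eqref{modc} still holds. Applying it to the solution $\psi-c(T_1)$ gives $|\langle z^0,\phi(0)\rangle|\le C\|z^0\|\iint_K|B^*\nabla\phi|$ for every $z^0$ of mean zero. Since $\bar y>0$ in $Q_T$, the second half of the proof of Proposition \ref{P:nl} applies unchanged.
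\end{rmq}

\section{Generic non-controllability without the rank condition}\label{s:ce}

We prove Theorem \ref{T4}. Part (i) follows from Theorem \ref{T1}. So assume that $u_2^\sharp=\beta(x_2)$ in $\omega$, and write $A_u=-\Delta+u\cdot\nabla$ for $u\in\mc X$. In $\omega$, this operator acts on functions of $x_2$ as $-\partial_2^2+\beta\partial_2$. We call $\varphi$ \emph{invisible} if $\partial_1\varphi=0$ in $\omega$. The set $\mc X$ is a closed affine subspace of a Fr\'echet space, hence a Baire space.

\begin{lem}\label{L:dense}
The drifts $u$ for which $A_u$ has an invisible Dirichlet eigenfunction are dense in $\mc X$.
\end{lem}

We glue a plane wave to a whispering gallery mode, cutting off each one where the other dominates. This principle goes back to constructions such as \cite{Mes}.

\begin{proof}
Elements of $\mc X$ are flat on $\partial\Omega$. It is therefore enough to approximate, in a given $C^j$ norm, a drift $u$ supported in $\{|x|\le r_1\}$ with $r_0<r_1<1$. Fix $r_1<r_2<r_3<r_4<r_5<1$, and use polar coordinates $(r,\vartheta)$.

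\medskip\noindent\textbf{Step 1: the whispering gallery mode.}
Let $\mu$ be the first positive zero of the Bessel function $J_k$, so that $\mu/k\to1$ as $k\to\infty$. Put
\[
R(r)=J_k(\mu r)/J_k(\mu r_3),\qquad g=R(r)\cos k\vartheta .
\]
Then $-\Delta g=\mu^2g$, and $g=0$ on $\partial\Omega$. The function $p=rR'/R$ solves $rp'=k^2-\mu^2r^2-p^2$, and $p=k-\mu^2r^2/(2k+2)+O(r^4)$ near $0$. Comparison gives $\sqrt{k^2-\mu^2r^2}\le p\le k$ as long as $\mu r<k$.

For large $k$, we deduce on $[r_1,r_5]$ that $ck\le R'/R\le Ck$, that $|\nabla g|\ge ckR$, and that $|\nabla^ig|\le C_ik^iR$. In particular, $R\le e^{-ck}$ on $[r_1,r_2]$ and $R\ge e^{ck}$ on $[r_4,r_5]$.

\medskip\noindent\textbf{Step 2: the plane wave.}
Fix a large integer $N$. We call a function \emph{negligible} if each of its norms $C^i(\overline\Omega)$ is $O(\mu^{n_i-N})$ as $k\to\infty$, with $n_i$ independent of $N$. Solve
\[
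(2\partial_2-u_2)a_0=0,\qquad i(2\partial_2-u_2)a_n=A_ua_{n-1}\quad(1\le n\le N),
\]
with $a_0=1$ and $a_n=0$ on $\{x_2=0\}$. Then $a_0>0$, and all the $a_n$ are invisible. The function $w_0=\re(e^{i\mu x_2}\sum_{n\le N}\mu^{-n}a_n)$ satisfies
\[
(A_u-\mu^2)w_0=f_0:=\mu^{-N}\re(e^{i\mu x_2}A_ua_N),
\]
and $f_0$ is invisible and negligible. Let $w_1(x_2)$ solve $-w_1''+u_2(0,x_2)w_1'-\mu^2w_1=f_0(0,x_2)$ with zero Cauchy data at $0$. Gronwall's lemma for $w_1'^2+\mu^2w_1^2$ shows that $w_1$ is negligible. So $w=w_0-w_1$ is invisible, and $f_1=(A_u-\mu^2)w$ is negligible and vanishes in $\omega$.

The fundamental solution $-\frac14Y_0(\mu|x|)$ of $-\Delta-\mu^2$ is bounded in $L^1_{\rm loc}$, uniformly in $\mu\ge1$. Convolving it with $f_1$, cut off outside a neighbourhood of $\overline\Omega$, we get a negligible $w_2$ with $(-\Delta-\mu^2)w_2=f_1$ in $\Omega$.

\medskip\noindent\textbf{Step 3: gluing.}
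Let $\chi_1,\chi_2$ be radial cut-offs. We take $\chi_1=0$ near $\{r\le r_1\}$ and $\chi_1=1$ near $\{r\ge r_2\}$, while $\chi_2=1$ near $\{r\le r_4\}$ and $\chi_2=0$ near $\{r\ge r_5\}$. Set
\[
\varphi_0=\chi_1g+\chi_2(w-\chi_1w_2).
\]
This function is invisible and vanishes on $\partial\Omega$. We have $(A_u-\mu^2)\varphi_0=f_{\rm in}+f_{\rm out}$, where $f_{\rm in}$ is negligible and supported in $\{r_0\le r<r_2\}$. The term $f_{\rm out}$ is supported in $\{r_4<r<r_5\}$, and its $C^i$ norms grow at most polynomially in $k$.

On $\{r_4\le r\le r_5\}$ we have $|\nabla\varphi_0|\ge ckR$ and $|\nabla^i\varphi_0|\le C_ik^iR$, with $R\ge e^{ck}$. Hence
\[
V_{\rm out}=-f_{\rm out}\nabla\varphi_0/|\nabla\varphi_0|^2
\]
tends to $0$ in $C^\infty$.

On $\{r\le r_2\}$ the gradient of $\varphi_0$ may vanish, so we first make the error divisible by $q=\partial_2\varphi_0$. For $N$ large,
\[
q=-\mu a_0\sin\mu x_2+O(1),\qquad\partial_2q=-\mu^2a_0\cos\mu x_2+O(\mu),
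\]
so that $q^2+|\nabla q|^2\ge1$ there for large $k$. Define
\[
\gamma=\frac{f_{\rm in}}{2(q^2+|\nabla q|^2)},\qquad\varphi=\varphi_0+\gamma q^2 .
\]
A direct computation on $\{r\le r_2\}$ gives $(A_u-\mu^2)\varphi=qH_1$ and $\partial_2\varphi=q(1+H_2)$, where
\[
H_1=2\gamma q+q(A_u-\mu^2)\gamma+2\gamma A_uq-4\nabla\gamma\cdot\nabla q,\qquad H_2=2\gamma\partial_2q+q\partial_2\gamma .
\]
The functions $\gamma,H_1,H_2$ are negligible and supported in $\Supp f_{\rm in}$. Put $V_{\rm in}=(0,-H_1/(1+H_2))$ and $V=V_{\rm in}+V_{\rm out}$. Then $u+V\in\mc X$ and $A_{u+V}\varphi=\mu^2\varphi$. The function $\varphi$ is nonzero, invisible, and zero on $\partial\Omega$. If $N$ is large in terms of $j$, then $\|V\|_{C^j}\to0$ as $k\to\infty$.
\end{proof}

\begin{lem}\label{L:gen}
For each $n\geq1$, the set $\mc O_n$ of drifts $u\in\mc X$ having no invisible eigenfunction with eigenvalue $|\lambda|\le n$ is open and dense.
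\end{lem}

\begin{proof}
The complement is closed, because normalized eigenfunctions with $|\lambda|\le n$ are bounded in $H^2$, locally uniformly in $u$. Suppose that it contains a nonempty open set $\mc U$. After shrinking $\mc U$, some circle $|\lambda|=n'>n$ avoids the spectrum of $A_u$ for all $u\in\mc U$. Let $N_u$ be the space of invisible elements in the range of the corresponding Riesz projector. It is nonzero, finite-dimensional and invariant under $A_u$, and its dimension is upper semicontinuous in $u$.

Choose $u\in\mc U$ at which this dimension takes its least value $\kappa$. It is then constant near $u$. Let $\varphi\in N_u$ be an eigenfunction, with eigenvalue $\lambda$. By the boundary condition and elliptic unique continuation, $\varphi$ is not constant in $\Omega\setminus\overline\omega$. So $\nabla\varphi$ has no zero in some small disc $D\Subset\Omega\setminus\overline\omega$.

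The equation $-\Delta\zeta-\Div(u\zeta)=\lambda\zeta$ has infinitely many independent solutions in $D$. Pick $\kappa^2+2\kappa+1$ of them, denoted $\zeta_i$. Choose a finite-dimensional space $\mc V\subset C_c^\infty(D;\R^2)$ such that the linear forms
\begin{equation}\label{forms}
V\mapsto\int_D(V\cdot\nabla\varphi)\,\zeta_i
\end{equation}
are independent on $\mc V\otimes\CC$.

For small $V\in\mc V$, the space $N_{u+V}$ is the kernel of a smooth family of linear maps of constant rank. So it has a basis $\Psi=(\varphi_1,\dots,\varphi_\kappa)$ that depends smoothly on $V$, with $\varphi_1=\varphi$ at $V=0$. Write $A_{u+V}\Psi=\Psi\Gamma$, where $\Gamma$ is a $\kappa\times\kappa$ matrix. Differentiate at $V=0$ and extend the derivative complex-linearly. For $V\in\mc V\otimes\CC$ we get
\[
A_u\dot\Psi+V\cdot\nabla\Psi=\dot\Psi\Gamma+\Psi\dot\Gamma,\qquad\dot\Psi\text{ invisible}.
\]
The conditions $\dot\Gamma=0$ and $\dot\Psi(0)=\partial_2\dot\Psi(0)=0$ define a subspace of codimension at most $\kappa^2+2\kappa$. For $V$ in this subspace, $\dot\Psi$ solves in $\omega$ a linear differential system in $x_2$ with zero Cauchy data. So $\dot\Psi=0$ in $\omega$. Moreover $(A_u-\lambda)\dot\varphi_1=-V\cdot\nabla\varphi$, and unique continuation shows that $\dot\varphi_1$ has compact support in $D$. Integrating against $\zeta_i$, we find that all the forms \eqref{forms} vanish on the subspace. This contradicts their independence.
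\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Let $\mc X_n$ be the set of $u\in\mc X$ such that
\[
\|\varphi\|\le ne^{n|\lambda|}\big(\|(A_u-\lambda)\varphi\|+\|\partial_1\varphi\|_{L^2(\omega)}\big)\qquad\forall\lambda\in\CC,\ \forall\varphi\in H^2\cap H^1_0 .
\]
It is closed, and by Lemma \ref{L:dense} its interior is empty. By Lemma \ref{L:gen}, the set $\bigcap_n(\mc O_n\setminus\mc X_n)$ is residual. Each of its elements satisfies \eqref{FH} and has $T_H=\infty$. Theorem \ref{T3} then gives $T_0=\infty$.
\end{proof}

\footnotesize
\begin{thebibliography}{99}
\bibitem{ACU} F. Alabau-Boussouira, P. Cannarsa, C. Urbani, Bilinear control of evolution equations with unbounded lower order terms. Application to the Fokker--Planck equation, arXiv:2303.04465.
\bibitem{ABGM} F. Ammar Khodja, A. Benabdallah, M. Gonz\'alez-Burgos, M. Morancey, Quantitative Fattorini--Hautus test and minimal null control time for parabolic problems, \emph{J. Math. Pures Appl.} 122 (2019).
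\bibitem{Ang} S. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh A} 115 (1990).
\bibitem{AE} J. Apraiz, L. Escauriaza, Null-control and measurable sets, \emph{ESAIM Control Optim. Calc. Var.} 19 (2013).
\bibitem{BT} C. Bardos, L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, \emph{Arch. Rational Mech. Anal.} 50 (1973).
\bibitem{DL16} M. Duprez, P. Lissy, Indirect controllability of some linear parabolic systems of $m$ equations with $m-1$ controls involving coupling terms of zero or first order, \emph{J. Math. Pures Appl.} 106 (2016).
\bibitem{DL} M. Duprez, P. Lissy, Bilinear local controllability to the trajectories of the Fokker--Planck equation with a localized control, \emph{Ann. Inst. Fourier} 72 (2022), 1621--1659; arXiv:1909.02831.
\bibitem{DM} T. Duyckaerts, L. Miller, Resolvent conditions for the control of parabolic equations, \emph{J. Funct. Anal.} 263 (2012).
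\bibitem{EKB} K. Elamvazhuthi, H. Kuiper, S. Berman, Controllability to equilibria of the 1-D Fokker--Planck equation with zero-flux boundary condition, arXiv:1703.07306.
\bibitem{EMZ} L. Escauriaza, S. Montaner, C. Zhang, Analyticity of solutions to parabolic evolutions and applications, arXiv:1509.04053.
\bibitem{FGGP} E. Fern\'andez-Cara, M. Gonz\'alez-Burgos, S. Guerrero, J.-P. Puel, Null controllability of the heat equation with boundary Fourier conditions: the linear case, \emph{ESAIM Control Optim. Calc. Var.} 12 (2006).
\bibitem{FC} S. Fueyo, Y. Chitour, A corona theorem for an algebra of Radon measures with an application to exact controllability for linear controlled delayed difference equations, \emph{C. R. Math.} 362 (2024), 851--861.
\bibitem{FI} A. V. Fursikov, O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Seoul National University, 1996.
\bibitem{Gue} S. Guerrero, Null controllability of some systems of two parabolic equations with one control force, \emph{SIAM J. Control Optim.} 46 (2007).
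\bibitem{H67} L. H\"ormander, Generators for some rings of analytic functions, \emph{Bull. Amer. Math. Soc.} 73 (1967).
\bibitem{Hb} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{IY} O. Yu. Imanuvilov, M. Yamamoto, Carleman inequalities for parabolic equations in Sobolev spaces of negative order and exact controllability for semilinear parabolic equations, \emph{Publ. Res. Inst. Math. Sci.} 39 (2003).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, AMS, 1968.
\bibitem{Mes} V. Z. Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, \emph{Math. USSR-Sb.} 72 (1992).
\bibitem{Mil} L. Miller, A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups, \emph{Discrete Contin. Dyn. Syst. B} 14 (2010).
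\bibitem{Ol} G. Olive, Compactness--uniqueness method for null controllability, arXiv:2611.14790.
\bibitem{SS} J.-C. Saut, B. Scheurer, Unique continuation for some evolution equations, \emph{J. Differential Equations} 66 (1987).
\end{thebibliography}
\end{document}
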